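\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\nuq}{\overline{\boldsymbol{\nu}}_q}

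\title{Empirical offspring distributions of\\ reinforced Galton--Watson processes:\\ An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a reinforced Galton--Watson process, an individual may copy the offspring number of one of its forebears. Bertoin and Mallein established concentration, evanescence and persistence properties for the empirical distributions of offspring numbers along ancestral lineages. We give a short and self-contained proof of their theorem. The first two properties follow from Markov's inequality, an explicit power series and a convolution inequality for its coefficients. The third follows from a second moment computation.
\end{abstract}

\section{Introduction}

Let $T$ be the genealogical tree of a population with a single ancestor. For a vertex $v$, write $d(v)$ for its number of children, $|v|$ for its generation and $v_j$ for its forebear at generation $j$. When $|v|\geq 1$, the reproduction history of its lineage is summarized by the \textit{empirical offspring distribution}
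$$\bmu_v\coloneqq \frac{1}{|v|}\sum_{j=0}^{|v|-1}\bdelta_{d(v_j)}.$$
The \textit{reinforced} Galton--Watson process of Bertoin and Mallein \cite{BM1} feeds this history back into the dynamics. It has two parameters, a reproduction law $\bnu$ and a memory parameter $q\in(0,1)$. The ancestor reproduces according to $\bnu$, and every other individual $v$ according to $q\bmu_v+(1-q)\bnu$.

The main result of \cite{BM3}, restated below as Theorem~\ref{T:main}, has three parts. In expectation, the measures $\bmu_v$ at a large generation concentrate exponentially fast around an explicit law. One inequality ensures that a given law is approached by only finitely many of them. Another ensures that, with positive probability, it is their limit along an infinite line of descent.

In \cite{BM3}, the first two parts rest on the large deviation principle of Budhiraja and Waterbury \cite{BW}, whose rate function is identified through the asymptotics of a moment generating function. These asymptotics come from \cite{BM1}, where they are obtained by an embedding into a multitype Yule process, the resolution of a transport equation, and singularity analysis. The recent work \cite{GR} on the closely related elephant random walk also proceeds by a transport equation and singularity analysis. The proof of the third part is sketched in \cite{BM3} along the lines of \cite{BM2}. It combines a spinal decomposition, the spectral analysis of a generalized P\'olya urn, and a criterion for uniform integrability. We are not aware of any other proof of the theorem.

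Our purpose is to show that these tools can be dispensed with, thanks to two observations. First, the moment generating functions are, up to factorials, the iterates of a single derivation. Their generating series is then explicit on a real interval, which gives the upper limit of their $n$-th roots, and Leibniz's rule yields a convolution inequality which turns the upper limit into a limit. This is less precise than the estimates of \cite{BM1}, but it is all that Markov's inequality needs. Second, for persistence we are free to prescribe the law of the offspring numbers along the line of descent that we are looking for. We take an i.i.d.\ sequence conditioned on an event of positive probability. No urn then has to be analyzed, and the associated martingale is bounded in $L^2$.

Several ingredients are borrowed. The encoding of an urn by a derivation is due to Flajolet, Dumas and Puyhaubert \cite{FDP}; see \cite{MM} for random replacement rules. The differential system of Section~\ref{S:sampling} and its solution appear, up to a change of time, in \cite[Sections 3 and 4]{BM1}, so here we only have to verify a formula. We adapt the classical arguments of Bernstein for absolutely monotone functions and of Fekete for superadditive sequences. Finally, Lemma~\ref{L:energy} is a version of the weighted second moment method of Lyons \cite{Lyons} for percolation on trees. All these steps are proved in full, and no result of the works cited above is assumed.

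Section~\ref{S:prelim} sets up the notation, and Section~\ref{S:sampling} computes the growth rate of the moment generating functions. The theorem is stated and proved in Section~\ref{S:main}, where we also correct the range of generations in its first part (Remark~\ref{R:small}). Section~\ref{S:converse} records a by-product: the condition for persistence is sharp, except possibly in the case of equality.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and definitions}

As in \cite{BM3}, the law $\bnu$ has a finite support $S\subset\Z_+$. We assume that $S_+\coloneqq S\setminus\{0\}$ is not empty, and write $\mathcal P_S$ for the set of probability measures on $S$. Sums and products with no index run over $k\in S$. For $\brho,\bmu\in\mathcal P_S$ and $\lambda\in[-\infty,\infty)^S$, set
$$\langle\brho,\lambda\rangle\coloneqq\sum\varrho(k)\lambda(k),\qquad H(\brho|\bmu)\coloneqq\sum\varrho(k)\log\frac{\varrho(k)}{\mu(k)},$$
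where terms with $\varrho(k)=0$ are omitted. The symbol $\ln$ denotes the vector $(\log k)_{k\in S}$, with $\log 0=-\infty$ and $\e^{-\infty}=0$.

A word $w\in S^n$ has an empirical measure $\bmu_w\coloneqq n^{-1}\sum_{i=1}^n\bdelta_{w_i}$, and $wk$ denotes $w$ followed by the letter $k$. We put
$$\bp_w\coloneqq q\bmu_w+(1-q)\bnu,$$
and $\bp_\varnothing\coloneqq\bnu$ for the empty word. Note that
\begin{equation}\label{E:lower}
p_w(k)\geq(1-q)\nu(k)\geq\beta\coloneqq(1-q)\min_S\nu>0,\qquad k\in S.
\end{equation}
A vertex $v$ at generation $n$ carries the word $w(v)\coloneqq(d(v_0),\ldots,d(v_{n-1}))\in S_+^n$, so that $\bmu_v=\bmu_{w(v)}$. Let $\mathcal F_n$ be the $\sigma$-field generated by the tree up to generation $n$. The law $\P_q$ of the reinforced tree is specified by requiring that, given $\mathcal F_n$, the variables $d(v)$ for $|v|=n$ be independent with respective laws $\bp_{w(v)}$.

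\begin{definition}[{\cite[Definition 2.1]{BM3}}]
A law $\brho\in\mathcal P_S$ is called
\begin{enumerate}
\item[(i)] \textbf{evanescent} if one of its neighborhoods contains $\bmu_v$ for only finitely many $v\in T$;
\item[(ii)] \textbf{strongly persistent} if $\bmu_{v_n}\to\brho$ along some infinite line of descent $(v_n)$ of $T$.
\end{enumerate}
\end{definition}

\subsection{The many-to-one formula}

For $w\in S_+^n$, let $m(w)$ be the mean number of vertices that carry the word $w$. Conditioning on $\mathcal F_n$ gives
\begin{equation}\label{E:m}
m(\varnothing)=1,\qquad m(wk)=k\,p_w(k)\,m(w)\quad\text{for }k\in S_+.
\end{equation}
Consider also under $\P_q$ a \textit{reinforced sequence} $(\xi_i)_{i\geq1}$ in $S$: given $(\xi_1,\ldots,\xi_n)=w$, the variable $\xi_{n+1}$ has law $\bp_w$. Write $L_n$ for the empirical measure of its first $n$ terms. By \eqref{E:m}, we have $m(w)=w_1\cdots w_n\,\P_q((\xi_1,\ldots,\xi_n)=w)$. Hence, for every $f:\mathcal P_S\to\R_+$ and $n\geq1$,
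\begin{equation}\label{E:mto}
\E_q\Big(\sum_{|v|=n}f(\bmu_v)\Big)=\E_q\big(\e^{n\langle L_n,\ln\rangle}f(L_n)\big),
\end{equation}
since sequences containing a $0$ do not contribute to the right-hand side.

\section{Reinforced sampling}\label{S:sampling}

For $\lambda\in[-\infty,\infty)^S$ not identically $-\infty$, define as in \cite{BM3}
\begin{equation}\label{E:Lambda}
\Lambda_q(\lambda)\coloneqq\log q-\log\int_0^\infty\prod\big(1-t\e^{\lambda(k)}\big)_+^{\nu(k)(1-q)/q}\,\dd t.
\end{equation}
The goal of this section is a direct proof of the following limit, which is \cite[Theorem 3.3(i)]{BM3}.

\begin{proposition}\label{P:limit}
For every such $\lambda$,
$$\lim_{n\to\infty}\frac1n\log\E_q\big(\e^{n\langle L_n,\lambda\rangle}\big)=\Lambda_q(\lambda).$$
\end{proposition}

Introduce the polynomials in the variables $a=(a_k)_{k\in S}$
$$F_n(a)\coloneqq\E_q(a_{\xi_1}\cdots a_{\xi_n}),\qquad n\geq1,$$
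so that $F_1(a)=\sum\nu(k)a_k$, and the derivation
$$D\coloneqq\sum a_k\big(qa_k+(1-q)F_1(a)\big)\frac{\partial}{\partial a_k}.$$
For any $w\in S^n$, the product rule gives
$$D(a_{w_1}\cdots a_{w_n})=a_{w_1}\cdots a_{w_n}\sum_{i=1}^n\big(qa_{w_i}+(1-q)F_1(a)\big)=n\,a_{w_1}\cdots a_{w_n}\sum p_w(k)a_k.$$
Averaging over the law of $(\xi_1,\ldots,\xi_n)$, we get $DF_n=nF_{n+1}$, that is,
\begin{equation}\label{E:D}
D^nF_1=n!\,F_{n+1},\qquad n\geq0.
\end{equation}
We now take $a_k=\e^{\lambda(k)}$, so that $F_n(a)$ is the expectation in Proposition~\ref{P:limit}. By the Cauchy--Hadamard formula, the proposition follows from the next two lemmas.

\begin{lemma}\label{L:radius}
The series $\sum_{n\geq0}F_{n+1}(a)z^n$ has radius of convergence $R\coloneqq\e^{-\Lambda_q(\lambda)}$.
\end{lemma}

\begin{proof}
For $t<t_*\coloneqq1/\max_k a_k$, set $\Pi(t)\coloneqq\prod(1-ta_k)^{\nu(k)(1-q)/q}$. The relation $z=q^{-1}\int_0^t\Pi(s)\,\dd s$ defines a change of variables from $t\in[0,t_*)$ to $z\in[0,R)$, which is analytic in both directions. Put
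$$y_k(z)\coloneqq\frac{a_k}{(1-ta_k)\Pi(t)}\geq0,\qquad k\in S.$$
Then $y(0)=a$, and since $\dd t/\dd z=q/\Pi(t)$,
$$y_k'=\frac{q\,y_k}{\Pi(t)}\bigg(\frac{a_k}{1-ta_k}+\frac{1-q}{q}\sum_{j\in S}\frac{\nu(j)a_j}{1-ta_j}\bigg)=y_k\big(qy_k+(1-q)F_1(y)\big).$$
Thus $(f\circ y)'=(Df)\circ y$ for every polynomial $f$. By \eqref{E:D}, the analytic function $\varphi\coloneqq F_1\circ y$ satisfies
$$\varphi^{(n)}(z)=n!\,F_{n+1}(y(z))\geq0,\qquad 0\leq z<R.$$
So the series in the statement is the Taylor series of $\varphi$ at $0$, and by Taylor's formula its partial sums are at most $\varphi$ on $[0,R)$. It therefore converges on $[0,R)$, where its sum equals $\varphi$ by analyticity. Finally, $\Pi\leq1$ on $[0,t_*)$, so $\varphi(z)\geq\sum\nu(k)a_k/(1-ta_k)$, which tends to $\infty$ as $z\uparrow R$.
\end{proof}

\begin{lemma}\label{L:Fekete}
We have $\liminf_{n\to\infty}F_n(a)^{1/n}=\limsup_{n\to\infty}F_n(a)^{1/n}$.
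\end{lemma}

\begin{proof}
The polynomial $DF_1-(1-q)F_1^2=q\sum\nu(k)a_k^2$ has nonnegative coefficients, and $D$ preserves this property. Apply $D^{n-2}$ for $n\geq2$, and evaluate at $a$, which we drop from the notation. Leibniz's rule gives
$$D^{n-1}F_1\geq(1-q)\sum_{j=1}^{n-1}\binom{n-2}{j-1}\big(D^{j-1}F_1\big)\big(D^{n-j-1}F_1\big).$$
By \eqref{E:D}, this is the convolution inequality
\begin{equation}\label{E:conv}
(n-1)F_n\geq(1-q)\sum_{j=1}^{n-1}F_jF_{n-j}.
\end{equation}

Fix $\ell\geq1$ and set $u_i\coloneqq(1-q)F_{i\ell}/(2\ell)$. Take $n=i\ell$ in \eqref{E:conv} with $i\geq2$, and keep only the indices that are multiples of $\ell$. As $i\ell-1\leq2\ell(i-1)$, we obtain
$$u_i\geq\frac1{i-1}\sum_{j=1}^{i-1}u_ju_{i-j},$$
whence $u_i\geq u_1^i$ by induction. The gaps between multiples of $\ell$ are filled by the bound $F_{n+1}\geq(1-q)F_1F_n$, which follows from \eqref{E:lower} and in which $F_1>0$. Therefore
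$$\liminf_{n\to\infty}F_n^{1/n}\geq u_1^{1/\ell}=\Big(\frac{1-q}{2\ell}\Big)^{1/\ell}F_\ell^{1/\ell}.$$
It remains to take the upper limit as $\ell\to\infty$.
\end{proof}

\section{Reinforced Galton--Watson processes}\label{S:main}

The statement involves the Fenchel--Legendre transform and the gradient
$$\Lambda_q^*(\brho)\coloneqq\sup_{\lambda\in\R^S}\big(\langle\brho,\lambda\rangle-\Lambda_q(\lambda)\big),\qquad\nuq\coloneqq\nabla\Lambda_q(\ln).$$
When $0\in S$, the coordinate $\lambda(0)$ is frozen at $-\infty$ in the latter, and $\overline\nu_q(0)=0$. To see that the gradient exists, let $M=\max S$ and substitute $s=t\e^{\lambda(M)}$ in \eqref{E:Lambda}. For $\lambda$ near $\ln$, this gives
$$\Lambda_q(\lambda)=\log q+\lambda(M)-\log\int_0^1\prod_{k\in S_+}\big(1-s\e^{\lambda(k)-\lambda(M)}\big)^{\nu(k)(1-q)/q}\,\dd s.$$
The factor $k=M$ does not depend on $\lambda$ and the others stay away from $0$, so this is a smooth function of $(\lambda(k))_{k\in S_+}$. It is also clear from \eqref{E:Lambda} that $\Lambda_q$ is nondecreasing in each coordinate and that $\Lambda_q(\lambda+c)=\Lambda_q(\lambda)+c$ for $c\in\R$. Hence $\nuq\in\mathcal P_S$.

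Write $Z_n$ for the size of generation $n$, and $Z_n(B)$ for the number of vertices $v$ in that generation with $\bmu_v\in B$.

\begin{theorem}[Bertoin and Mallein {\cite[Theorem 4.1]{BM3}}]\label{T:main}
Let $q\in(0,1)$ and $\brho\in\mathcal P_S$.
\begin{enumerate}
\item[(i)] \textbf{Exponential concentration:} To each neighborhood $G$ of $\nuq$ in $\mathcal P_S$ corresponds an $\varepsilon>0$ such that
$$\E_q\big(Z_n(\mathcal P_S\setminus G)\big)\leq\e^{-\varepsilon n}\,\E_q(Z_n)$$
for all large $n$, and indeed for every $n\geq1$ with $\E_q(Z_n(G))>0$.
\item[(ii)] \textbf{Evanescent laws:} If $\langle\brho,\ln\rangle<\Lambda_q^*(\brho)$, then $\brho$ is $\P_q$-a.s.\ evanescent.
\item[(iii)] \textbf{Strongly persistent laws:} If $\langle\brho,\ln\rangle>H(\brho|q\brho+(1-q)\bnu)$, then $\brho$ is strongly persistent with positive $\P_q$-probability.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:small}
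In \cite{BM3}, the inequality in (i) is written for all $n\geq1$. The finitely many generations with $\E_q(Z_n(G))=0$ must however be excluded, because the two expectations are then equal and positive. This does happen. For $\bnu=\frac12\bdelta_1+\frac12\bdelta_2$ and $q=1/3$, one has $\nuq=\frac15\bdelta_1+\frac45\bdelta_2$ (see \cite[Example 4.2]{BM3}), and the neighborhood $G=\{\bmu:0<\mu(1)<1\}$ contains no $\bmu_v$ with $|v|=1$. Our statement covers every $n$ for which the inequality can hold.
\end{remark}

Parts (i) and (ii) are both instances of one Chernoff bound. For $h\in\R^S$ and $x\in\R$, Markov's inequality, \eqref{E:mto} and Proposition~\ref{P:limit} yield
\begin{equation}\label{E:Chernoff}
\begin{split}
\E_q\big(Z_n(\{\bmu:\langle\bmu,h\rangle\geq x\})\big)&\leq\e^{-nx}\,\E_q\big(\e^{n\langle L_n,\ln+h\rangle}\big)\\
&=\exp\big(n(\Lambda_q(\ln+h)-x)+o(n)\big).
\end{split}
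\end{equation}
In the same way, $\E_q(Z_n)=\exp(n\Lambda_q(\ln)+o(n))$.

\begin{proof}[Proof of (i)]
There is $\eta>0$ such that $\mathcal P_S\setminus G$ is covered by the finitely many sets
$$B_g\coloneqq\{\bmu:\langle\bmu,g\rangle\geq\langle\nuq,g\rangle+\eta\},\qquad g=\pm\mathbf 1_{\{k\}},\ k\in S.$$
To bound $\E_q(Z_n(B_g))$, apply \eqref{E:Chernoff} with $h=sg$ and $x=s\langle\nuq,g\rangle+s\eta$, where $s>0$. By the definition of $\nuq$,
$$\Lambda_q(\ln+sg)-x=\Lambda_q(\ln)-s\eta+o(s)\qquad\text{as }s\downarrow0,$$
and this is less than $\Lambda_q(\ln)$ for small $s$. Summing over $g$ proves the inequality for some $\varepsilon>0$ and all large $n$. For each of the finitely many remaining $n$ with $\E_q(Z_n(G))>0$, the ratio of the two expectations is less than $1$, so it suffices to decrease $\varepsilon$.
\end{proof}

\begin{proof}[Proof of (ii)]
If $\varrho(0)>0$, then the neighborhood $\{\bmu:\mu(0)>0\}$ contains no $\bmu_v$. Otherwise, pick $\lambda\in\R^S$ with $\langle\brho,\ln\rangle<\langle\brho,\lambda\rangle-\Lambda_q(\lambda)$. Set $h\coloneqq\lambda-\ln$ on $S_+$, and $h(0)\coloneqq0$ if $0\in S$. Since $\ln+h\leq\lambda$, we have $\Lambda_q(\ln+h)\leq\Lambda_q(\lambda)<\langle\brho,h\rangle$, and we can choose $x$ with
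$$\Lambda_q(\ln+h)<x<\langle\brho,h\rangle.$$
Then $G\coloneqq\{\bmu:\langle\bmu,h\rangle\geq x\}$ is a neighborhood of $\brho$, and $\sum_{n\geq1}\E_q(Z_n(G))<\infty$ by \eqref{E:Chernoff}. So $\sum_{n\geq1}Z_n(G)$ is finite a.s.
\end{proof}

Part (iii) does not use Section~\ref{S:sampling}; it rests on the next lemma. Given a probability measure $\pi$ on the space $S_+^\N$ of infinite words, write $\pi(w)$ for the mass of the set of words that start with $w$.

\begin{lemma}\label{L:energy}
For any such $\pi$, the process
$$W_n\coloneqq\sum_{|v|=n}\frac{\pi(w(v))}{m(w(v))},\qquad n\geq0,$$
is a martingale with mean $1$. If moreover
\begin{equation}\label{E:energy}
\sum_{n\geq0}\sum_{w\in S_+^n}\frac{\pi(w)^2}{m(w)}<\infty,
\end{equation}
then with positive probability, $T$ contains an infinite line of descent $(v_n)$ such that $\pi(w(v_n))>0$ for all $n$.
\end{lemma}

\begin{proof}
Consider a vertex $v$ at generation $n$ with $w(v)=w$, and let $X_v$ be the total contribution of its children to $W_{n+1}$. It vanishes if $d(v)=0$, and by \eqref{E:m} it equals $\pi(wk)/(m(w)p_w(k))$ if $d(v)=k\geq1$. Using \eqref{E:lower} for the upper bound, we get
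$$\E_q(X_v\mid\mathcal F_n)=\sum_{k\in S_+}\frac{\pi(wk)}{m(w)}=\frac{\pi(w)}{m(w)},\qquad 0\leq X_v\leq\frac{\pi(w)}{\beta\,m(w)}.$$
Thus $W$ is a martingale started from $W_0=1$. The $X_v$ being independent given $\mathcal F_n$, their conditional variances add up, so
$$\E_q\big((W_{n+1}-W_n)^2\big)\leq\sum_{w\in S_+^n}m(w)\Big(\frac{\pi(w)}{\beta\,m(w)}\Big)^2=\beta^{-2}\sum_{w\in S_+^n}\frac{\pi(w)^2}{m(w)}.$$
Under \eqref{E:energy}, we deduce that $C\coloneqq\sup_n\E_q(W_n^2)<\infty$, and the Cauchy--Schwarz inequality gives $\P_q(W_n>0)\geq1/C$ for all $n$. The vertices $v$ with $\pi(w(v))>0$ form a subtree containing the root, which reaches generation $n$ exactly when $W_n>0$. This subtree is thus infinite with probability at least $1/C$, and we conclude by K\H{o}nig's lemma.
\end{proof}

\begin{proof}[Proof of (iii)]
The assumption forces $\varrho(0)=0$. Write $x|n$ for the first $n$ letters of $x\in S_+^\N$. If $\bmu_{x|n}\to\brho$, then $\bp_{x|n}\to q\brho+(1-q)\bnu$, and it follows from \eqref{E:m}, \eqref{E:lower} and Ces\`aro's lemma that
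\begin{equation}\label{E:Cesaro}
\lim_{n\to\infty}\frac1n\log m(x|n)=\sum_{k\in S_+}\varrho(k)\log\Big(k\big(q\varrho(k)+(1-q)\nu(k)\big)\Big).
\end{equation}
Let $Q\coloneqq\brho^{\otimes\N}$. By the law of large numbers and \eqref{E:Cesaro}, for $Q$-almost every $x$,
$$\bmu_{x|n}\longrightarrow\brho\quad\text{and}\quad\frac1n\log\frac{Q(x|n)}{m(x|n)}\longrightarrow H(\brho|q\brho+(1-q)\bnu)-\langle\brho,\ln\rangle\eqqcolon-2c<0.$$
Egorov's theorem provides a set $K$ with $Q(K)>0$ on which both convergences are uniform. We take $\pi\coloneqq Q(\,\cdot\mid K)$.

Any word $w\in S_+^n$ with $\pi(w)>0$ is of the form $x|n$ for some $x\in K$. For all large $n$, every such word therefore satisfies
$$\frac{\pi(w)}{m(w)}\leq\frac{Q(w)}{Q(K)\,m(w)}\leq\frac{\e^{-cn}}{Q(K)}.$$
As $\sum_{w\in S_+^n}\pi(w)=1$, condition \eqref{E:energy} holds. By Lemma~\ref{L:energy}, with positive probability there is an infinite line of descent $(v_n)$ such that each $w(v_n)$ is the beginning of some element of $K$. Along this line,
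\[
\|\bmu_{v_n}-\brho\|\leq\sup_{x\in K}\|\bmu_{x|n}-\brho\|\longrightarrow0.\qedhere
\]
\end{proof}

\section{A necessary condition for strong persistence}\label{S:converse}

The proof of Theorem~\ref{T:main} is complete. We close by noting that the martingale of Lemma~\ref{L:energy} also gives a converse to part (iii).

\begin{proposition}\label{P:converse}
If $\langle\brho,\ln\rangle<H(\brho|q\brho+(1-q)\bnu)$, then $\P_q$-a.s., $\brho$ is not strongly persistent.
\end{proposition}

By Jensen's inequality, the assumption holds whenever $q\brho+(1-q)\bnu$ has mean less than $1$, which is the case treated in \cite[Proposition 4.5]{BM3}.

\begin{proof}
We may assume that $\varrho(0)=0$, as $\brho$ is otherwise evanescent. Choose a law $\boldsymbol\sigma$ with support $S_+$, so close to $\brho$ that
$$\gamma\coloneqq\sum_{k\in S_+}\varrho(k)\log\frac{\sigma(k)}{k(q\varrho(k)+(1-q)\nu(k))}>0,$$
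and take $\pi=\boldsymbol\sigma^{\otimes\N}$. If $\bmu_{v_n}\to\brho$ along an infinite line of descent, then \eqref{E:Cesaro} shows that the term of $W_n$ indexed by $v_n$ equals $\e^{\gamma n+o(n)}$. But $W$ is a nonnegative martingale, so it is bounded a.s.
\end{proof}

\end{document}
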